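\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Dimension-free reverse transportation inequalities for Langevin dynamics up to the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

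\begin{abstract}
We determine when Langevin dynamics with a non-convex, finite-range potential satisfies a long-time reverse transportation inequality with constants independent of the number of sites. For superquadratically confined spins on a graph of subexponential growth, the inequality holds uniformly in the volume and the boundary condition if and only if the Gibbs measures satisfy a uniform log-Sobolev inequality. The bound is quadratic in the initial distance, linear in the R\'enyi order and exponentially small in time. The same condition is equivalent to dimension-free exponential contraction in the Euclidean Wasserstein distances $W_2$ and $W_\infty$. This is a converse of the Bakry--\'Emery theorem, up to constants. For the lattice $\varphi^4$ model, all these estimates hold exactly when the susceptibility is finite.
\end{abstract}

\section{Introduction}

Let $\Lambda$ be a finite set of sites, each carrying a variable in $\R^n$. We study the Langevin equation
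\begin{equation}\label{eq:sde}
dX_t=-\nabla U(X_t)\,dt+\sqrt2\,dB_t,\qquad X_t=(X^i_t)_{i\in\Lambda}\in(\R^n)^\Lambda,
\end{equation}
for a non-convex potential $U$ in which only nearby sites interact. Write $P_t$ for its semigroup and $\pi\propto e^{-U}$ for its Gibbs measure. We identify the condition under which the reverse transportation inequality
\begin{equation}\label{eq:RT}
\mathcal R_q(\delta_xP_T\,\Vert\,\delta_{x'}P_T)\le \frac{Cq}{e^{cT}-1}\,|x-x'|^2,\qquad T>0,\quad q\ge1,
\end{equation}
and the Wasserstein contraction
\begin{equation}\label{eq:Wp}
W_p(\mu P_T,\mu'P_T)\le Ce^{-cT}\,W_p(\mu,\mu'),\qquad T>0,\quad 1\le p\le\infty,
\end{equation}
hold with constants $C,c>0$ that do not depend on $\Lambda$. Here $|\cdot|$ is the Euclidean norm on $(\R^n)^\Lambda$ and $W_p$ is the associated Wasserstein distance. The R\'enyi divergence is
\[
\mathcal R_q(\mu\,\Vert\,\mu')=\frac1{q-1}\log\int\Big(\frac{d\mu}{d\mu'}\Big)^q\dd\mu'\quad(q>1),\qquad
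\mathcal R_1(\mu\,\Vert\,\mu')=\KL(\mu\,\Vert\,\mu')=\int\log\frac{d\mu}{d\mu'}\dd\mu,
\]
and is infinite unless $\mu\ll\mu'$.

Both estimates are classical for strongly convex $U$. Lu and Wang \cite{LW} proved long-time reverse transportation inequalities when the drift is dissipative only between points at distance larger than some $R$. The dimension does not appear in their constants, but their rate is exponentially small in $R^2$, and in a many-body system $R$ grows with the dimension. The basic example is the lattice $\varphi^4$ model, a system of coupled double wells:
\begin{equation}\label{eq:phi4}
U(x)=\sum_{i\in\Lambda}\big(x_i^4-x_i^2-b_ix_i\big)-\beta\sum_{\{i,j\}\subset\Lambda,\ |i-j|_1=1}x_ix_j,\qquad \Lambda\subset\mathbb Z^d,\quad\beta\ge0,\quad b\in\R^\Lambda.
\end{equation}
The drift pushes the two constant configurations $\pm\frac12$ apart. Hence $R\ge|\Lambda|^{1/2}$, and the rate obtained is exponentially small in $|\Lambda|$ for every $\beta$. A loss that grows with $|\Lambda|$ is unavoidable beyond the phase transition. We show that the phase transition is the only obstruction.

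\paragraph{Literature review.} Inequality \eqref{eq:RT} is dual to Wang's Harnack inequality \cite{Wang97}. Under a lower curvature bound it follows from semigroup interpolation \cite{BGL} or from coupling by change of measure \cite{ATW06,AC}, and it decays exponentially when the curvature is positive. Estimate \eqref{eq:Wp} with $C=1$ is equivalent to strong convexity \cite{vRS}. In the non-convex case, the KL bound of \cite{LW} is linear in $|x-x'|$ at small distances, and that paper raises the questions of a quadratic bound and of $W_p$ contraction for $p>1$. Habring and Nagler \cite{HN} proved a KL bound for underdamped dynamics. For $p>1$, contraction with a prefactor is known under ultracontractivity, with constants depending on the dimension \cite{Wang20}, and at high diffusivity or under a Feynman--Kac criterion \cite{M23,M26}. Time-uniform log-Sobolev inequalities for the law of the process are proved in \cite{MRW}, at high diffusivity or by perturbation. For systems with many sites, componentwise reflection gives $W_1$ contraction in an $\ell^1$ metric when the interaction is weak \cite{Eberle}.

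Equilibrium theory reaches much further. For compact spins, a log-Sobolev inequality that is uniform in the volume and the boundary condition is equivalent to the Dobrushin--Shlosman mixing condition \cite{SZ}; see \cite{Zeg,Yoshida} for unbounded spins. Bauerschmidt and Dagallier \cite{BD} proved the uniform log-Sobolev inequality for $\varphi^4$ models with finite susceptibility. These results compare $\delta_xP_T$ with $\pi$, and typically yield $\KL(\delta_xP_T\,\Vert\,\pi)\le C|\Lambda|e^{-cT}$. They give no smallness for the full configuration before a time of order $\log|\Lambda|$, whereas \eqref{eq:RT} and \eqref{eq:Wp} compare two laws that may both be far from equilibrium. We know of no earlier derivation of either estimate from this mixing condition.

\paragraph{Main contributions.} We treat finite-range potentials with superquadratic single-site confinement, on graphs of subexponential growth. No smallness or sign condition is placed on the interaction.
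\begin{itemize}
\item If the conditional Gibbs measures on balls satisfy a uniform log-Sobolev inequality, then \eqref{eq:RT} and \eqref{eq:Wp} hold with constants independent of $\Lambda$. So do the gradient bound $|\nabla P_Tf|\le Ce^{-cT}P_T|\nabla f|$ and a log-Sobolev inequality for all the laws $\delta_xP_T$ (Theorem \ref{thm:main}).
\item For a family of potentials that is stable under fixing boundary conditions, this hypothesis is also necessary (Theorem \ref{thm:equiv}).
\item For the model \eqref{eq:phi4}, the estimates hold uniformly in $\Lambda$ and $b$ if and only if the susceptibility is finite (Theorem \ref{thm:phi4}).
\end{itemize}
The main step bounds the operator norm of the Fisher information that $X_T$ carries about $X_0$. We reveal the entire trajectories of all sites outside a collection of separated balls of radius of order $T$. This makes the balls independent. We then show that the core of each ball reaches equilibrium even conditionally on the revealed trajectories, so that it forgets its initial state.

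\paragraph{Organization of the paper.} Section \ref{sec:local} contains the assumptions and the local estimates. Section \ref{sec:main} states and proves the three theorems, and Section \ref{sec:outlook} lists some open questions. The appendices contain a Girsanov computation and the equilibrium estimate needed for \eqref{eq:phi4}.

\section{Construction of local scores and conditional entropies}\label{sec:local}

\subsection{Basic assumptions}

The set $\Lambda$ carries an integer-valued metric $\dist$, with closed balls $\Lambda_r(i)$. We write $\nabla_i$ for the gradient in $x_i\in\R^n$.

\begin{assumption}\label{ass:local}
The potential $U$ is smooth. There are $L,m,\gamma>0$ and a nondecreasing function $v$ with $\log v(r)=o(r)$ such that:
\begin{enumerate}
\item[(a)] $|\Lambda_r(i)|\le v(r)$ for all $i$ and $r$;
\item[(b)] $\nabla_i\nabla_jU=0$ if $\dist(i,j)\ge2$, and $\|\nabla_i\nabla_jU\|_{\mathrm{op}}\le L$ if $\dist(i,j)=1$;
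\item[(c)] whenever $x$ and $y$ differ only at the site $i$,
\[
-(x_i-y_i)\cdot\big(\nabla_iU(x)-\nabla_iU(y)\big)\le L|x_i-y_i|^2-m|x_i-y_i|^{2+\gamma}.
\]
\end{enumerate}
\end{assumption}

Condition (c) asks for dissipativity at large distances one site at a time. Interactions of range $\ell$ on a subset of $\mathbb Z^d$ are covered by taking $\dist(i,j)=\lceil|i-j|_\infty/\ell\rceil$.

Put $K:=Lv(1)$. The diagonal blocks of $\nabla^2U$ are bounded below by $-L$, and the off-diagonal blocks form a matrix of norm at most $K-L$. Thus $\nabla^2U\ge-K$. For arbitrary $x,y$ and $z=y-x$, conditions (b) and (c) give
\begin{equation}\label{eq:site}
-z_j\cdot\big(\nabla_jU(y)-\nabla_jU(x)\big)\le L|z_j|\sum_{l\in\Lambda_1(j)}|z_l|-m|z_j|^{2+\gamma}.
\end{equation}
In particular $U$ grows superquadratically. Equation \eqref{eq:sde} has a unique global solution, which is reversible for $\pi$. We write $\PP_x$ and $\PP_\mu$ for its law when started from a point $x$ or a measure $\mu$.

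Let $C_b^1$ be the class of bounded $C^1$ functions with bounded gradient, and $C^1_+$ the subclass of those with positive infimum. A probability measure $\mu$ satisfies $\mathrm{LSI}(\kappa)$ if
\[
\Ent_\mu f:=\mu(f\log f)-\mu(f)\log\mu(f)\le\kappa\,\mu\big(|\nabla f|^2/f\big),\qquad f\in C^1_+.
\]
By \cite{OV,BobGL}, this implies Talagrand's inequality
\begin{equation}\label{eq:T2}
W_2^2(\nu,\mu)\le4\kappa\KL(\nu\,\Vert\,\mu)\quad\text{for all probability measures }\nu.
\end{equation}

\begin{assumption}\label{ass:lsi}
There is $\kappa>0$ such that, for every ball $A=\Lambda_r(i)$ and every value of $(x_j)_{j\notin A}$, the conditional law of $(x_j)_{j\in A}$ under $\pi$ satisfies $\mathrm{LSI}(\kappa)$.
\end{assumption}

Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $(n,L,m,\gamma,v,\kappa)$ and may change from line to line.

We will use the standard consequences of $\nabla^2U\ge-K$; see \cite[Sections 3.2, 4.7, 5.5 and 8.5]{BGL} and \cite{BL}. Let $\Var_tf(x)$ and $\Ent_tf(x)$ be the variance and the entropy of $f$ under $\delta_xP_t$. Let $\Phi$ be the standard normal distribution function and $\mathcal I=\Phi'\circ\Phi^{-1}$. For $0<t\le1$, with constants depending only on $K$,
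\begin{align}
&|\nabla P_tf|\le e^{Kt}P_t|\nabla f|, && f\in C^1_b,\label{eq:shortG}\\
&ct\,|\nabla P_tf|^2\le\Var_tf\le Ct\,P_t|\nabla f|^2, && f\in C^1_b,\label{eq:shortP}\\
&ct\,|\nabla P_tf|^2/P_tf\le\Ent_tf\le Ct\,P_t\big(|\nabla f|^2/f\big), && f\in C^1_+,\label{eq:shortL}\\
&\mathcal I(P_tf)\le P_t\mathcal I(f)+CP_t|\nabla f|, && f\in C_b^1,\ 0\le f\le1.\label{eq:shortI}
\end{align}
Moreover, if $f\in C_b^1$ and $\psi$ is smooth near the closure of its range, then for $0<t<T$,
\begin{equation}\label{eq:interp}
\frac{d}{dt}P_{T-t}\,\psi(P_tf)=-P_{T-t}\big(\psi''(P_tf)\,|\nabla P_tf|^2\big).
\end{equation}

\subsection{Local representations of the score}

Fix $T\ge1$. A \emph{cylinder functional} is a random variable $G=g(X_{t_1},\dots,X_{t_k})$ with $g\in C_b^1$ and $t_l\in[0,T]$. We use the following form of Bismut's formula \cite{Bismut}, proved in Appendix \ref{app:girsanov}. Let $\eta$ be an adapted, absolutely continuous process with deterministic initial value $h$, such that
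\[
u_t:=\dot\eta_t+\nabla^2U(X_t)\eta_t
\]
is bounded. Suppose that $\eta^j_{t_l}=0$ for every coordinate $X^j_{t_l}$ on which $g$ depends. Then
\begin{equation}\label{eq:ibp}
h\cdot\nabla_x\E_xG=-\frac1{\sqrt2}\,\E_x\Big[G\int_0^Tu_t\cdot dB_t\Big].
\end{equation}
We apply it with two choices of $\eta$. The second expresses the finite speed of propagation familiar from \cite{SZ,Zeg}.

\begin{lemma}\label{lem:score}
Let Assumption \ref{ass:local} hold. Fix $i\in\Lambda$ and a unit vector $\xi\in\R^n$.
\begin{enumerate}
\item There is a random variable $M_{i,\xi}$, determined by the paths of the sites in $\Lambda_2(i)$ on $[0,1]$, with $\E M_{i,\xi}=0$ and $\E\exp(cM_{i,\xi}^2)\le2$ for every initial law, such that
\[
\xi\cdot\nabla_i\E_xG=\E_x[M_{i,\xi}G]
\]
for every cylinder functional $G$ that does not involve $X^i_t$ for $t<1$.
\item Let $r=\lceil(3K+1)T\rceil$. There is an It\^o integral $N_{i,\xi}$ against $(B^j)_{j\in\Lambda_{r+1}(i)}$, with $\E_xN_{i,\xi}^2\le Ce^{-T}$, such that
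\[
\E_x[M_{i,\xi}G]=\E_x[N_{i,\xi}G]
\]
for every bounded measurable function $G$ of the paths on $[0,T]$ of the sites outside $\Lambda_r(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $\rho\ge0$, let $\zeta$ solve the linearized equation restricted to $\Lambda_\rho(i)$:
\[
\dot\zeta^j_t=-\big(\nabla^2U(X_t)\zeta_t\big)^j\quad\text{for }j\in\Lambda_\rho(i),\qquad\zeta^j_t=0\quad\text{otherwise},
\]
with $\zeta_0^i=\xi$ and $\zeta^j_0=0$ for $j\ne i$. The weights $e^{\dist(i,j)}$ of adjacent sites differ by a factor less than $3$. Hence $Q_t=\sum_je^{2\dist(i,j)}|\zeta^j_t|^2$ satisfies $\dot Q_t\le6KQ_t$, and
\begin{equation}\label{eq:speed}
\sum_je^{2\dist(i,j)}|\zeta_t^j|^2\le e^{6Kt}.
\end{equation}

For the first claim, take $\rho=0$ and $\eta_t=(1-t)_+\zeta_t$. For $t<1$ we have $u^i_t=-\zeta^i_t$, and $u^j_t=\nabla_j\nabla_iU(X_t)\eta^i_t$ if $\dist(i,j)=1$. In all other cases $u^j_t=0$. Thus $|u|\le C$. Set $M_{i,\xi}=-2^{-1/2}\int_0^1u_t\cdot dB_t$. Its quadratic variation is bounded, which gives the moment bounds, and \eqref{eq:ibp} gives the identity. The process $u$ depends only on the paths in $\Lambda_1(i)$, and
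\[
\sqrt2B^j_t=X^j_t-X^j_0+\int_0^t\nabla_jU(X_s)\dd s
\]
depends only on those in $\Lambda_1(j)$. So $M_{i,\xi}$ is almost surely a function of the paths in $\Lambda_2(i)$ on $[0,1]$.

For the second claim, take $\rho=r$ and $\eta=\zeta$. Now $u$ is supported on $\Lambda_{r+1}(i)\setminus\Lambda_r(i)$, and it involves only the components $\zeta^l$ with $\dist(i,l)=r$. By \eqref{eq:speed}, $|u_t|\le Ke^{3Kt-r}\le Ke^{-T}$. Set $N_{i,\xi}=-2^{-1/2}\int_0^Tu_t\cdot dB_t$. If $G$ is a cylinder functional of the sites outside $\Lambda_r(i)$, both $\E_x[M_{i,\xi}G]$ and $\E_x[N_{i,\xi}G]$ equal $\xi\cdot\nabla_i\E_xG$. The monotone class theorem extends their equality to bounded measurable $G$.
\end{proof}

\subsection{Some useful lemmas}

The next lemma is a local version of the coupling by change of measure of \cite{ATW06}. It is here that $\gamma>0$ is needed.

\begin{lemma}\label{lem:window}
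Let Assumption \ref{ass:local} hold, and let $A\subset\Lambda$ and $t\ge3$. For any two initial laws, the KL divergence between the corresponding laws of $(X^j_s)_{j\in A,\,s\in[t-1,t]}$ is at most $C|A|$.
\end{lemma}

\begin{proof}
By the Markov property and the joint convexity of KL, it suffices to consider $t=3$ and initial points $x,y$. Let $X$ start from $x$. We construct $Y=X+Z$ starting from $y$, and write $z_t=\max_j|Z^j_t|$.

On $[0,1]$, let $Y$ solve \eqref{eq:sde} with the same noise as $X$. By \eqref{eq:site}, $\dot z\le Kz-mz^{1+\gamma}$ almost everywhere. Whatever $x$ and $y$ are, it follows that
\[
z_1\le z_*:=\big(m(1-e^{-\gamma K})/K\big)^{-1/\gamma}.
\]

On $[1,3]$, the sites $j\notin A$ continue to follow $\dot Z^j=\nabla_jU(X)-\nabla_jU(Y)$. For $j\in A$, let $X^{(j)}$ be the configuration $X$ with its $j$-th entry replaced by $Y^j$, and let
\[
\dot Z^j=\nabla_jU(X)-\nabla_jU(X^{(j)})-(L+1)z_*\frac{Z^j}{|Z^j|}
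\]
until $Z^j$ reaches $0$, where it then stays. By Assumption \ref{ass:local}(c), $|Z^j|$ decreases at speed at least $z_*$. Therefore $Y^j=X^j$ on $[2,3]$ for all $j\in A$. Using \eqref{eq:site} for the remaining sites, we get $z_t\le z_*e^{2K}$ on $[1,3]$.

The process $Y$ solves \eqref{eq:sde} with an additional adapted drift $w$. This drift vanishes outside $A$ and before time $1$, and otherwise equals
\[
w^j=\nabla_jU(Y)-\nabla_jU(X^{(j)})-(L+1)z_*\frac{Z^j}{|Z^j|}\mathbf 1_{\{Z^j\ne0\}}.
\]
Since $Y$ and $X^{(j)}$ agree at $j$, we have $|w^j_t|\le Kz_t+(L+1)z_*\le C$. Girsanov's theorem gives $\KL(\Law(Y)\,\Vert\,\PP_y)\le\frac14\E\int_0^3|w_t|^2\dd t\le C|A|$. Restricting both laws to $A\times[2,3]$ proves the lemma.
\end{proof}

We also need the spatial Markov property on path space, which goes back to \cite{Deuschel}.

\begin{lemma}\label{lem:markov}
Let Assumption \ref{ass:local} hold, and let $A_1,\dots,A_k\subset\Lambda$ be at pairwise distance at least $3$. Under $\PP_x$, the paths on $[0,T]$ in $A_1,\dots,A_k$ are conditionally independent given the paths on $[0,T]$ of all other sites.
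\end{lemma}

\begin{proof}
The drift is continuous and the solution does not explode. By \cite[Theorem 7.7]{LS}, $\PP_x$ has the density
\[
\prod_{j\in\Lambda}\exp\Big(-\frac12\int_0^T\nabla_jU(X_t)\cdot dX^j_t-\frac14\int_0^T|\nabla_jU(X_t)|^2\dd t\Big)
\]
with respect to the law of $x+\sqrt2B$, which is a product over the sites. The $j$-th factor depends only on the paths in $\Lambda_1(j)$, and this ball meets at most one of the sets $A_l$. So the conditional density factorizes.
\end{proof}

\subsection{Equilibrium conditionally on the exterior paths}

Fix $i\in\Lambda$ and abbreviate $\Lambda_\rho=\Lambda_\rho(i)$. Let $\pi_\rho$ be the conditional expectation under $\pi$ given the variables outside $\Lambda_\rho$. The following proposition is the key local estimate. It says that $X_T$ is close to equilibrium in $\Lambda_r$, conditionally on its values outside $\Lambda_r$ and on the whole history outside $\Lambda_{2r}$. Its proof adapts the local entropy balance of Fritz \cite{Fritz} and Holley and Stroock \cite{HS}. We work with conditional entropies, because they do not change when the exterior is observed.

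\begin{proposition}\label{prop:equil}
Let Assumptions \ref{ass:local} and \ref{ass:lsi} hold, let $r\ge1$ be an integer and let $T\ge3$. Let $\omega$ be the path on $[0,T]$ of the sites outside $\Lambda_{2r}$. For every $x$ and every measurable $g$ with $|g|\le1$,
\begin{equation}\label{eq:equil}
\big|\E_x\big[g(X_T,\omega)-(\pi_rg)(X_T,\omega)\big]\big|\le C\sqrt{v(2r)}\,\big(e^{-cT}+e^{-cr}\big),
\end{equation}
where $\pi_r$ acts on the first argument of $g$.
\end{proposition}

\begin{proof}
We first replace $\delta_x$ by a probability measure $F_0\pi$ with $F_0\in C^1_+$, and $\omega$ by finitely many noisy observations. No constant will depend on these choices.

\emph{Step 1: Observations.} Fix times $0<t_1<\dots<t_k<T$. Fix also a finite family of functions $\chi_\sigma\in C_+^1$ of the variables outside $\Lambda_{2r}$, with $\sum_\sigma\chi_\sigma=1$. For a word $a=(a_l)_{l:\,t_l\le t}$ in the indices $\sigma$, define
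\begin{equation}\label{eq:Fa}
F^a_t(y)=\E_y\Big[F_0(X_t)\prod_{t_l\le t}\chi_{a_l}(X_{t-t_l})\Big].
\end{equation}
Then $F_t^a\in C^1_+$. It evolves by the semigroup between observation times, and at time $t_l$ it splits into its products with the functions $\chi_\sigma$. By reversibility, for bounded $\varphi$,
\begin{equation}\label{eq:Fadual}
\int\varphi F^a_t\dd\pi=\E_{F_0\pi}\Big[\varphi(X_t)\prod_{t_l\le t}\chi_{a_l}(X_{t_l})\Big].
\end{equation}
For $r\le\rho\le2r$, put
\[
H_\rho(t)=\sum_a\int F^a_t\log\frac{F^a_t}{\pi_\rho F^a_t}\dd\pi,\qquad
I_\rho(t)=\sum_a\sum_{j\in\Lambda_\rho}\int\frac{|\nabla_jF^a_t|^2}{F^a_t}\dd\pi.
\]
Assumption \ref{ass:lsi} gives $0\le H_\rho\le\kappa I_\rho$. Since $\pi_\rho(\chi_\sigma F)=\chi_\sigma\pi_\rho F$ and $\sum_\sigma\chi_\sigma=1$, the function $H_\rho$ is continuous across the observation times.

\emph{Step 2: An a priori bound.} We claim that
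\begin{equation}\label{eq:apriori}
I_{2r}(t)\le Cv(2r),\qquad 3\le t\le T.
\end{equation}
Let $j\in\Lambda_{2r}$ and let $\xi$ be a unit vector. No $\chi_\sigma$ depends on $x_j$, so Lemma \ref{lem:score}(1) applies to \eqref{eq:Fa}. By the Cauchy--Schwarz inequality,
\[
\frac{|\xi\cdot\nabla_jF^a_t(y)|^2}{F^a_t(y)}\le\E_y\Big[M_{j,\xi}^2\,F_0(X_t)\prod_{t_l\le t}\chi_{a_l}(X_{t-t_l})\Big].
\]
Summed over $a$ and integrated against $\pi$, the right side becomes $\E_{\mathbb Q}M_{j,\xi}^2$, where $\mathbb Q=F_0(X_t)\PP_\pi$.

The reversed path $(X_{t-s})_{s\le t}$ has law $\PP_{F_0\pi}$ under $\mathbb Q$, and law $\PP_\pi$ under $\PP_\pi$. The variable $M_{j,\xi}$ is determined by the restriction of this reversed path to $\Lambda_2(j)\times[t-1,t]$. Lemma \ref{lem:window} and the Donsker--Varadhan inequality therefore give
\[
c\,\E_{\mathbb Q}M_{j,\xi}^2\le Cv(2)+\log\E_\pi\exp(cM_{j,\xi}^2)\le C.
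\]
Summing over $j$ and over an orthonormal basis of $\R^n$ proves \eqref{eq:apriori}.

\emph{Step 3: Entropy balance.} Let $r\le\rho<2r$, and let $t\in(0,T)$ be different from the observation times. Write $F=F^a_t$ and $\bar F=\pi_\rho F$. For $j\in\Lambda_\rho$ we have $\nabla_j\bar F=0$. For $j\notin\Lambda_\rho$, differentiation under the integral gives
\[
\nabla_j\bar F=\pi_\rho(\nabla_jF)-\bar F\Delta_j,\qquad\Delta_j:=\frac{\pi_\rho(F\,\nabla_jU)}{\bar F}-\pi_\rho(\nabla_jU).
\]
The vector $\Delta_j$ vanishes unless $j\in\Lambda_{\rho+1}$. As a function of the variables in $\Lambda_\rho$, the vector $(\nabla_jU)_{j\notin\Lambda_\rho}$ is $K$-Lipschitz. Applying \eqref{eq:T2} to the conditional measure, we obtain
\begin{equation}\label{eq:Delta}
\sum_{j\notin\Lambda_\rho}|\Delta_j|^2\le4\kappa K^2\,\pi_\rho\Big(\frac F{\bar F}\log\frac F{\bar F}\Big).
\end{equation}
In particular the $\Delta_j$ are bounded, so $\log(F/\bar F)$ is bounded and Lipschitz. Since the semigroup is self-adjoint, $t\mapsto F$ is differentiable in $L^2(\pi)$, and
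\[
\frac d{dt}\int F\log\frac F{\bar F}\dd\pi=\int\partial_tF\,\log\frac F{\bar F}\dd\pi=-\sum_j\int\nabla_jF\cdot\Big(\frac{\nabla_jF}F-\frac{\nabla_j\bar F}{\bar F}\Big)\dd\pi.
\]
A site $j\in\Lambda_\rho$ contributes $-\int|\nabla_jF|^2/F\dd\pi$. A site $j\notin\Lambda_\rho$ contributes
\[
-\int\frac{|\nabla_jF|^2}F\dd\pi+\int\frac{|\pi_\rho\nabla_jF|^2}{\bar F}\dd\pi-\int\nabla_jF\cdot\Delta_j\dd\pi\le-\int\nabla_jF\cdot\Delta_j\dd\pi,
\]
by the conditional Cauchy--Schwarz inequality. Now sum over $j$ and $a$. The Cauchy--Schwarz inequality, \eqref{eq:Delta} and $H_\rho\le\kappa I_\rho$ give
\begin{equation}\label{eq:balance}
\dot H_\rho\le-I_\rho+\sqrt{4\kappa K^2H_\rho\,(I_{\rho+1}-I_\rho)}\le-\tfrac12I_\rho+2\kappa^2K^2(I_{\rho+1}-I_\rho).
\end{equation}

\emph{Step 4: Summation over the radii.} Define $\theta\in(0,1)$ by $2\kappa^2K^2(\theta^{-1}-1)=\frac14$, and put $\mathcal H=\sum_{\rho=r}^{2r-1}\theta^{\rho-r}H_\rho$. Summation by parts in \eqref{eq:balance}, followed by \eqref{eq:apriori}, gives for $t\ge3$
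\[
\dot{\mathcal H}\le-\frac14\sum_{\rho=r}^{2r-1}\theta^{\rho-r}I_\rho+2\kappa^2K^2\theta^{r-1}I_{2r}\le-\frac{\mathcal H}{4\kappa}+Cv(2r)\,\theta^r.
\]
Also $\mathcal H(3)\le\kappa(1-\theta)^{-1}I_{2r}(3)\le Cv(2r)$. Since $\mathcal H$ is continuous, Gr\"onwall's inequality yields
\begin{equation}\label{eq:Hsmall}
H_r(T)\le\mathcal H(T)\le Cv(2r)\big(e^{-T/(4\kappa)}+\theta^r\big).
\end{equation}

\emph{Step 5: Removal of the approximations.} The number $H_r(T)$ is the KL divergence between the probability measures $F^a_T(y)\pi(dy)$ and $\pi_rF^a_T(y)\pi(dy)$ on pairs $(a,y)$. By Pinsker's inequality and \eqref{eq:Fadual}, for any functions $g_a$ with $|g_a|\le1$,
\begin{equation}\label{eq:pinsker}
\Big|\E_{F_0\pi}\sum_a(g_a-\pi_rg_a)(X_T)\prod_{l=1}^k\chi_{a_l}(X_{t_l})\Big|\le\sqrt{2H_r(T)}.
\end{equation}
Suppose first that $g$ is a continuous function of $(X_T,\omega_{t_1},\dots,\omega_{t_k})$. Then so is $\pi_rg$. Choose a sequence of families $(\chi_\sigma)$ and points $(z_\sigma)$ such that $\sum_\sigma\chi_\sigma(z)\delta_{z_\sigma}\to\delta_z$ weakly for every exterior configuration $z$. For instance, take smooth partitions of unity with vanishing mesh on growing balls, and mix them with the constant partition with a vanishing weight. Insert $g_a=g(\cdot,z_{a_1},\dots,z_{a_k})$ in \eqref{eq:pinsker}. By \eqref{eq:Hsmall} and dominated convergence, \eqref{eq:equil} holds for this $g$ and the initial law $F_0\pi$.

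The expectation in \eqref{eq:equil} is bounded and continuous in $x$ for such $g$, so we may let $F_0\pi\to\delta_x$ weakly. Finally, these functions $g$ determine the total variation distance between two laws of $(X_T,\omega)$. Hence \eqref{eq:equil} holds for all measurable $g$ with $|g|\le1$.
\end{proof}

\section{Reverse transportation inequalities}\label{sec:main}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:local} and \ref{ass:lsi} hold. There are $C,c>0$, depending only on $(n,L,m,\gamma,v,\kappa)$, such that the following statements hold for all $T>0$ and $x,x'\in(\R^n)^\Lambda$.
\begin{enumerate}
\item[(i)] The reverse transportation inequality \eqref{eq:RT} holds for every $q\ge1$. In dual form, for $\alpha>1$ and measurable $f\ge0$,
\[
P_Tf(x)\le\big(P_T(f^\alpha)(x')\big)^{1/\alpha}\exp\Big(\frac{C|x-x'|^2}{(\alpha-1)(e^{cT}-1)}\Big).
\]
\item[(ii)] For $f\in C_b^1$, we have $|\nabla P_Tf|\le Ce^{-cT}P_T|\nabla f|$. The contraction \eqref{eq:Wp} holds for every $p\in[1,\infty]$.
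\item[(iii)] The measures $\delta_xP_T$ and $\pi$ satisfy $\mathrm{LSI}(C)$.
\end{enumerate}
\end{theorem}

\begin{remark}[Form of the bounds]
The dependence of \eqref{eq:RT} on $q$, $T$ and $|x-x'|$ has the same form as the exact formula for an Ornstein--Uhlenbeck process. The prefactor in (ii) must exceed $1$ when $U$ is not convex \cite{vRS}. In that case the $W_\infty$ contraction cannot come from synchronous coupling, whose worst-case rate is the negative curvature bound itself \cite{M26}.
\end{remark}

The proof has two parts. In Section \ref{sec:fisher}, the local estimates give an infinitesimal version of \eqref{eq:RT}. In Sections \ref{sec:renyi} and \ref{sec:gradient}, this version is upgraded to the full theorem without further use of the geometry of $\Lambda$.

\subsection{Decay of the Fisher information}\label{sec:fisher}

\begin{proposition}\label{prop:fisher}
Under Assumptions \ref{ass:local} and \ref{ass:lsi},
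\begin{equation}\label{eq:F}
|\nabla P_Tf|^2\le Ce^{-cT}\Var_Tf\qquad\text{for all }T\ge1\text{ and }f\in C_b^1.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:shortP}, $|\nabla P_Tf|^2\le C\Var_1(P_{T-1}f)\le C\Var_Tf$. We may therefore assume $T\ge4$. Fix $x$, work under $\PP_x$, and let $r=\lceil(3K+1)T\rceil$. Every fixed power of $v(4r+2)$ is $e^{o(T)}$ and can be absorbed in an exponentially decaying factor.

\emph{Step 1: Decoupling.} Let $\Gamma\subset\Lambda$ be a set whose points are at pairwise distance greater than $4r+2$, and let $h$ be a vector supported on $\Gamma$. Write $h_i=|h_i|\xi_i$ with unit vectors $\xi_i$, and abbreviate $M_i=M_{i,\xi_i}$ and $N_i=N_{i,\xi_i}$. Let $\mathcal W$ be the $\sigma$-field generated by the paths on $[0,T]$ of the sites outside $\bigcup_{i\in\Gamma}\Lambda_{2r}(i)$. Put
\[
S_i=\E[M_i\mid\mathcal W,X_T],\qquad S=\sum_{i\in\Gamma}|h_i|S_i.
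\]
By Lemma \ref{lem:score}(1), $\E S=0$ and $h\cdot\nabla P_Tf(x)=\E[Sf(X_T)]$. Hence
\begin{equation}\label{eq:CR}
|h\cdot\nabla P_Tf(x)|^2\le\E S^2\cdot\Var_Tf(x).
\end{equation}
By Lemma \ref{lem:markov}, the paths in the balls $\Lambda_{2r}(i)$, $i\in\Gamma$, are independent given $\mathcal W$. Since $M_i$ is a function of the paths in the $i$-th ball, $S_i$ is a function of $\mathcal W$ and of the restriction of $X_T$ to that ball. So the $S_i$ are independent given $\mathcal W$, and
\[
\E\Var(S\mid\mathcal W)\le\sum_{i\in\Gamma}|h_i|^2\,\E S_i^2.
\]
By Lemma \ref{lem:score}(2), $\E[S\mid\mathcal W]=\E[\sum_i|h_i|N_i\mid\mathcal W]$. The $N_i$ are orthogonal, because they are It\^o integrals against disjoint sets of Brownian motions. Therefore
\begin{equation}\label{eq:decouple}
\E S^2\le\sum_{i\in\Gamma}|h_i|^2\big(\E S_i^2+\E N_i^2\big).
\end{equation}

\emph{Step 2: A single site.} Fix $i\in\Gamma$, and let $\omega$ and $\pi_r$ be as in Proposition \ref{prop:equil}. The variable $G=\operatorname{sign}S_i$ has the form $g(X_T,\omega)$ with $|g|\le1$. Put $\bar G=(\pi_rg)(X_T,\omega)$. Then
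\[
\E|S_i|=\E[M_iG]=\E[M_i\bar G]+\E[M_i(G-\bar G)].
\]
The variable $\bar G$ depends only on the paths outside $\Lambda_r(i)$. By Lemma \ref{lem:score}(2), the first term is at most $\E|N_i|\le Ce^{-T/2}$.

For the second term, condition on $(X_t)_{t\le1}$. This fixes $M_i$ and the initial part of $\omega$. By the Markov property, Proposition \ref{prop:equil} applies with starting point $X_1$ and horizon $T-1\ge3$. So the second term is at most $C\sqrt{v(2r)}\,e^{-cT}\,\E|M_i|$. Altogether $\E|S_i|\le Ce^{-cT}$. Since $\E S_i^4\le\E M_i^4\le C$, H\"older's inequality gives
\[
\E S_i^2\le(\E|S_i|)^{2/3}(\E S_i^4)^{1/3}\le Ce^{-cT}.
\]
With \eqref{eq:CR} and \eqref{eq:decouple}, this proves
\begin{equation}\label{eq:colour}
|h\cdot\nabla P_Tf(x)|^2\le Ce^{-cT}|h|^2\Var_Tf(x)\qquad\text{for $h$ supported on $\Gamma$}.
\end{equation}

\emph{Step 3: All sites.} Inequality \eqref{eq:colour} says that $\sum_{i\in\Gamma}|\nabla_iP_Tf|^2\le Ce^{-cT}\Var_Tf$. A greedy colouring partitions $\Lambda$ into at most $v(4r+2)$ sets $\Gamma$ of the above kind. Summing over them gives \eqref{eq:F}.
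\end{proof}

\subsection{Reverse transportation inequality under R\'enyi divergence}\label{sec:renyi}

We recall how a reverse log-Sobolev inequality gives a Harnack inequality \cite{ATW09,BGL15}.

\begin{lemma}\label{lem:harnack}
Suppose that $|\nabla P_Tf|^2\le\varepsilon\,P_Tf\,\Ent_Tf$ for all $f\in C_+^1$. Then for $\alpha>1$, $q\ge1$ and measurable $f\ge0$,
\[
P_Tf(x)\le\big(P_T(f^\alpha)(x')\big)^{1/\alpha}\exp\Big(\frac{\varepsilon|x-x'|^2}{4(\alpha-1)}\Big),\qquad
\mathcal R_q(\delta_xP_T\,\Vert\,\delta_{x'}P_T)\le\frac{q\varepsilon}4|x-x'|^2.
\]
\end{lemma}

\begin{proof}
Let $f\in C^1_+$. For $s\in[0,1]$ put $\alpha_s=1+s(\alpha-1)$, $x_s=x+s(x'-x)$ and $J_s=\Ent_T(f^{\alpha_s})(x_s)/P_T(f^{\alpha_s})(x_s)$. Then
\[
\frac d{ds}\,\frac{\log P_T(f^{\alpha_s})(x_s)}{\alpha_s}\ge\frac{\alpha-1}{\alpha_s^2}J_s-\frac{|x-x'|\sqrt{\varepsilon J_s}}{\alpha_s}\ge-\frac{\varepsilon|x-x'|^2}{4(\alpha-1)}.
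\]
Integration gives the first inequality, which extends to measurable $f\ge0$ by approximation. For $q>1$, take $\alpha=q/(q-1)$. By duality, $\delta_xP_T$ has a density with respect to $\delta_{x'}P_T$ whose $L^q$ norm is at most $\exp((q-1)\varepsilon|x-x'|^2/4)$. This is the second inequality. The case $q=1$ follows from $\mathcal R_1\le\mathcal R_q$ by letting $q\downarrow1$.
\end{proof}

We also use Kuwada's duality \cite{Kuwada}. For $1<p\le\infty$ with conjugate exponent $p'$, the bound $W_p(\mu P_T,\mu'P_T)\le AW_p(\mu,\mu')$ holds for all $\mu,\mu'$ if and only if $|\nabla P_Tf|\le A(P_T|\nabla f|^{p'})^{1/p'}$ for all $f\in C^1_b$. It is enough to check the Wasserstein bound on Dirac masses, so it passes to all smaller $p\ge1$.

In the next proof, Step 1 is a semigroup version of the approximate conservation of variance used by Chen and Eldan \cite{CE}. Estimate \eqref{eq:W2k} follows the way transportation inequalities are derived from contraction in \cite{DGW}.

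\begin{proposition}\label{prop:reverse}
Suppose that Assumption \ref{ass:local} and \eqref{eq:F} hold. Then
\begin{equation}\label{eq:revLSI}
|\nabla P_Tf|^2\le\frac C{e^{cT}-1}\,P_Tf\,\Ent_Tf,\qquad T>0,\quad f\in C_+^1,
\end{equation}
with constants depending only on $K$ and the constants in \eqref{eq:F}.
\end{proposition}

\begin{proof}
For $T\le1$ this is \eqref{eq:shortL}, so let $T\ge1$.

\emph{Step 1: Contraction in $W_2$.} For $f\in C^1_b$ and $1\le t\le T$, put
\[
V(t)=P_{T-t}(\Var_tf)=P_T(f^2)-P_{T-t}\big((P_tf)^2\big).
\]
By \eqref{eq:interp} and \eqref{eq:F}, $V'(t)=2P_{T-t}|\nabla P_tf|^2\le Ce^{-ct}V(t)$. The coefficient is integrable on $[1,\infty)$. Together with \eqref{eq:shortP}, this gives
\[
\Var_Tf=V(T)\le CV(1)\le CP_T|\nabla f|^2.
\]
Inserting this in \eqref{eq:F} yields $|\nabla P_Tf|^2\le Ce^{-cT}P_T|\nabla f|^2$. By \eqref{eq:shortG} and Kuwada's duality,
\begin{equation}\label{eq:W2}
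W_2(\mu P_t,\mu'P_t)\le Ce^{-ct}W_2(\mu,\mu'),\qquad t\ge0.
\end{equation}

\emph{Step 2: An inequality between entropies.} Fix $x$ and $f\in C^1_+$ with $P_Tf(x)=1$. For integers $0\le k\le T$, define
\[
f_k=P_{T-k}f,\qquad\mu_k=\delta_xP_k,\qquad\nu_k=f_k\mu_k,\qquad E_k=\KL(\nu_k\,\Vert\,\mu_k).
\]
For $k+1\le T$, the Markov kernel $Q_k(z,dy)=f_{k+1}(y)P_1(z,dy)/f_k(z)$ sends $\nu_k$ to $\nu_{k+1}$, and
\[
D_k:=E_{k+1}-E_k=\int\KL(\delta_zQ_k\,\Vert\,\delta_zP_1)\,\nu_k(dz)\ge0.
\]
Also $E_0=0$, and $E_{\lfloor T\rfloor}\le\Ent_Tf(x)$ by Jensen's inequality.

By \eqref{eq:shortL} and \eqref{eq:T2}, each $\delta_zP_1$ satisfies Talagrand's inequality. Hence $W_2^2(\nu_{k+1},\nu_kP_1)\le CD_k$. The triangle inequality, \eqref{eq:W2} and the Cauchy--Schwarz inequality then give
\begin{equation}\label{eq:W2k}
W_2^2(\nu_k,\mu_k)\le\Big(\sum_{l<k}W_2(\nu_{l+1}P_{k-l-1},\nu_lP_{k-l})\Big)^2\le C\sum_{l<k}e^{-c(k-l)}D_l.
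\end{equation}
The Donsker--Varadhan inequality implies $\KL(\nu\,\Vert\,\mu')\le2\KL(\nu\,\Vert\,\mu)+\mathcal R_2(\mu\,\Vert\,\mu')$ for any three probability measures. By \eqref{eq:shortL} and Lemma \ref{lem:harnack} at time $1$, it follows that
\[
\KL(\delta_zQ_k\,\Vert\,\delta_yP_1)\le2\KL(\delta_zQ_k\,\Vert\,\delta_zP_1)+C|z-y|^2.
\]
Integrate this against an optimal coupling of $\nu_k$ and $\mu_k$. By the joint convexity of KL, $E_{k+1}\le2D_k+CW_2^2(\nu_k,\mu_k)$. With \eqref{eq:W2k}, we find $C_1\ge1$ and $c_1>0$ such that
\begin{equation}\label{eq:Ek}
E_k\le C_1\sum_{l<k}e^{-c_1(k-1-l)}D_l,\qquad 0\le k\le T.
\end{equation}

\emph{Step 3: Iteration.} Fix an integer $\ell\ge1$ with $C_1e^{-c_1\ell}\le\frac12$. For $\ell\le k\le T$, splitting the sum in \eqref{eq:Ek} at $l=k-\ell$ gives $E_k\le\frac12E_k+C_1(E_k-E_{k-\ell})$. That is,
\[
E_{k-\ell}\le\Big(1-\frac1{2C_1}\Big)E_k.
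\]
Since $E_k$ is nondecreasing, iteration gives $E_1\le Ce^{-cT}\Ent_Tf(x)$. Finally, \eqref{eq:shortL} applied to $f_1$ at time $1$ gives $|\nabla P_Tf(x)|^2\le C\Ent_1f_1(x)=CE_1$. This proves \eqref{eq:revLSI}.
\end{proof}

\subsection{Gradient bound and Wasserstein contraction}\label{sec:gradient}

We now repeat the conservation argument with the Gaussian isoperimetric profile in place of the variance. The link between isoperimetry, Harnack inequalities and Wasserstein contraction is studied under curvature bounds in \cite{BGL15}.

\begin{proposition}\label{prop:gradient}
Suppose that Assumption \ref{ass:local} and \eqref{eq:F} hold. Then (ii) and (iii) of Theorem \ref{thm:main} hold, with constants depending only on $K$ and the constants in \eqref{eq:F}.
\end{proposition}

\begin{proof}
Let $g\in C^1_b$ take values in a compact subset of $(0,1)$. Then $\Ent_tg\le P_tg\log(1/P_tg)$, and the same holds for $1-g$. Recall that $\mathcal I(s)=\mathcal I(1-s)\ge cs\sqrt{\log(1/s)}$ for $s\le\frac12$. Applying \eqref{eq:revLSI} to $g$ and $1-g$, we obtain
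\begin{equation}\label{eq:revI}
|\nabla P_tg|\le Ce^{-ct}\,\mathcal I(P_tg),\qquad t\ge1.
\end{equation}
Let $T\ge1$ and $\Psi(t)=P_{T-t}\,\mathcal I(P_tg)$. Since $\mathcal I''=-1/\mathcal I$, formulas \eqref{eq:interp} and \eqref{eq:revI} give $\Psi'(t)\le Ce^{-ct}\Psi(t)$ on $[1,T]$. So $\mathcal I(P_Tg)=\Psi(T)\le C\Psi(1)$. Combining this with \eqref{eq:shortI} and \eqref{eq:revI} yields
\begin{equation}\label{eq:almost}
|\nabla P_Tg|\le Ce^{-cT}P_T\big(\mathcal I(g)+|\nabla g|\big).
\end{equation}
Given $f\in C^1_b$ and $\varepsilon>0$, put $g_\lambda=\Phi((f-\lambda)/\varepsilon)$ for $\lambda\in\R$. Pointwise,
\[
\int_\R\big(g_\lambda-\Phi(-\lambda/\varepsilon)\big)\dd\lambda=f,\qquad\int_\R|\nabla g_\lambda|\dd\lambda=|\nabla f|,\qquad\int_\R\mathcal I(g_\lambda)\dd\lambda=\varepsilon.
\]
Apply \eqref{eq:almost} to $g_\lambda$ and integrate in $\lambda$. This gives $|\nabla P_Tf|\le Ce^{-cT}(\varepsilon+P_T|\nabla f|)$. Letting $\varepsilon\to0$, and using \eqref{eq:shortG} for $T\le1$, we obtain the gradient bound in (ii). Kuwada's duality gives \eqref{eq:Wp} for $p=\infty$, and hence for all $p$.

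For $f\in C^1_+$, formula \eqref{eq:interp}, the gradient bound and the Cauchy--Schwarz inequality give
\[
\Ent_Tf=\int_0^TP_{T-t}\Big(\frac{|\nabla P_tf|^2}{P_tf}\Big)\dd t\le C\int_0^Te^{-ct}\dd t\;P_T\Big(\frac{|\nabla f|^2}f\Big).
\]
This is (iii) for $\delta_xP_T$. By \eqref{eq:W2}, $\delta_xP_T\to\pi$ weakly as $T\to\infty$, so the inequality passes to $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:fisher} gives \eqref{eq:F}. Part (i) then follows from Proposition \ref{prop:reverse} and Lemma \ref{lem:harnack}. Parts (ii) and (iii) follow from Proposition \ref{prop:gradient}.
\end{proof}

\subsection{Necessity and the phase transition}

Given $U$ and a nonempty set $A\subset\Lambda$, freezing the variables outside $A$ at any values produces a potential on $(\R^n)^A$. It satisfies Assumption \ref{ass:local} with the same parameters, for the restricted metric. We call a family of potentials \emph{closed} if it is stable under this operation. The standard example is a fixed lattice interaction, taken in all finite volumes and with all boundary conditions.

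\begin{theorem}\label{thm:equiv}
Consider a closed family of potentials satisfying Assumption \ref{ass:local} with common parameters $(n,L,m,\gamma,v)$. The following statements are equivalent, where in each of them the constants are required to be uniform over the family.
\begin{enumerate}
\item[(a)] The Gibbs measures satisfy a log-Sobolev inequality.
\item[(b)] The reverse transportation inequality \eqref{eq:RT} holds for $q=1$.
\item[(c)] The reverse transportation inequality \eqref{eq:RT} holds for all $q\ge1$.
\item[(d)] The contraction \eqref{eq:Wp} holds for $p=2$.
\item[(e)] The contraction \eqref{eq:Wp} holds for all $p\in[1,\infty]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since the family is closed, (a) implies Assumption \ref{ass:lsi} with a common $\kappa$. Theorem \ref{thm:main} then gives (c) and (e), which contain (b) and (d). By Proposition \ref{prop:gradient}, it remains to show that each of (b) and (d) implies \eqref{eq:F}.

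Assume (b), and put $\varepsilon=C/(e^{cT}-1)$. For $f\in C^1_b$, a vector $h$ and $s>0$, the Donsker--Varadhan inequality gives
\[
sP_Tf(x+sh)\le\log P_T(e^{sf})(x)+\varepsilon s^2|h|^2.
\]
Comparing the terms of order $s^2$ as $s\to0$, we find $h\cdot\nabla P_Tf\le\frac12\Var_Tf+\varepsilon|h|^2$. Optimizing over $h$ gives $|\nabla P_Tf|^2\le2\varepsilon\Var_Tf$.

Assume (d). For $T\ge1$, Kuwada's duality and \eqref{eq:shortP} give
\[
|\nabla P_Tf|^2\le Ce^{-cT}P_{T-1}|\nabla P_1f|^2\le Ce^{-cT}P_{T-1}(\Var_1f)\le Ce^{-cT}\Var_Tf.\qedhere
\]
\end{proof}

We return to the model \eqref{eq:phi4}. Let $\langle\cdot\rangle_\Lambda$ denote the expectation under its Gibbs measure with $b=0$. The susceptibility and the critical coupling are
\[
\chi(\beta)=\sup_{\Lambda\subset\mathbb Z^d\text{ finite}}\ \max_{i\in\Lambda}\sum_{j\in\Lambda}\langle x_ix_j\rangle_\Lambda,\qquad\beta_c=\sup\{\beta\ge0:\chi(\beta)<\infty\}.
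\]
By Griffiths' inequalities, $\langle x_ix_j\rangle_\Lambda$ is nonnegative and nondecreasing in $\beta$ and $\Lambda$. By \cite{ABF}, $\beta_c$ is also the threshold for spontaneous magnetization.

\begin{theorem}\label{thm:phi4}
Let $d\ge1$ and $\beta\ge0$. If $\chi(\beta)<\infty$, and in particular if $\beta<\beta_c$, then all conclusions of Theorem \ref{thm:main} hold for \eqref{eq:phi4} with constants independent of $\Lambda$ and $b$. If $\chi(\beta)=\infty$, then neither \eqref{eq:RT} with $q=1$ nor \eqref{eq:Wp} with $p=2$ holds uniformly in $\Lambda$, even for $b=0$.
\end{theorem}

\begin{proof}
For real $s,t$ we have $4(s-t)(s^3-t^3)\ge(s-t)^4$. So Assumption \ref{ass:local} holds with $\dist(i,j)=|i-j|_\infty$, $v(r)=(2r+1)^d$, $L=\max(2,\beta)$, $m=1$ and $\gamma=2$. Every conditional measure is again the Gibbs measure of a potential \eqref{eq:phi4}, with a smaller $\Lambda$ and another $b$. If $\chi(\beta)<\infty$, Lemma \ref{lem:phi4} in Appendix \ref{app:lsi} gives Assumption \ref{ass:lsi}, and Theorem \ref{thm:main} applies.

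Conversely, suppose that one of the two estimates holds uniformly in $\Lambda$ for $b=0$. The proof of Theorem \ref{thm:equiv} gives \eqref{eq:F}, and Proposition \ref{prop:gradient} gives a uniform log-Sobolev inequality. The resulting Poincar\'e inequality, applied to $\sum_ix_i$, reads
\[
\sum_{i,j\in\Lambda}\langle x_ix_j\rangle_\Lambda\le C|\Lambda|.
\]
Fix a finite set $\Lambda'$ and a site $i'\in\Lambda'$, and let $\Lambda$ be a large cube. For all but $o(|\Lambda|)$ sites $i$, the translate $\Lambda'+i-i'$ lies in $\Lambda$, and then $\sum_j\langle x_ix_j\rangle_\Lambda\ge\sum_j\langle x_{i'}x_j\rangle_{\Lambda'}$. Letting the cube grow gives $\chi(\beta)\le C$.
\end{proof}

\section{Conclusion and Outlook}\label{sec:outlook}

For the potentials considered here, the uniform log-Sobolev inequality can replace strong convexity in the Bakry--\'Emery gradient bound, in Wasserstein contraction and in the long-time Harnack inequality, at the price of a change of constants. Three questions are left open.

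\paragraph{Sharp constants.} We have not optimized $C$ and $c$. It is natural to ask whether the rate in \eqref{eq:Wp} can be taken arbitrarily close to the spectral gap with a prefactor independent of the volume. For the $\varphi^4$ model, one would also like constants that are polynomial in $\chi(\beta)$.

\paragraph{Extension to weaker hypotheses.} Assumption \ref{ass:lsi} concerns all boundary conditions. We do not know whether a log-Sobolev inequality for $\pi$ alone would suffice in Theorem \ref{thm:main}. Subexponential growth is used to absorb the volume of balls of radius of order $T$, so the proof does not cover expanders or dense interactions.

\paragraph{Extension to underdamped and discrete-time dynamics.} Proposition \ref{prop:equil} relies on reversibility, and on the fact that every site forgets a large initial value in a bounded time. Underdamped Langevin dynamics has neither property. Numerical schemes lose reversibility in general, and their invariant laws need not have finite-range interactions. Both cases would require a different form of the conditional entropy balance.

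\appendix

\section{Girsanov transform and integration by parts}\label{app:girsanov}

We prove \eqref{eq:ibp}. For $\varepsilon\in\R$, let $X^\varepsilon$ solve
\[
dX^\varepsilon_t=\big(-\nabla U(X_t^\varepsilon)+\varepsilon u_t\big)dt+\sqrt2\,dB_t,\qquad X^\varepsilon_0=x+\varepsilon h.
\]
Since $\nabla^2U\ge-K$, we have $|X^\varepsilon_t-X_t|\le|\varepsilon|e^{KT}(|h|+T\|u\|_\infty)$ on $[0,T]$. The difference solves an ordinary differential equation path by path, so $(X^\varepsilon-X)/\varepsilon\to\eta$ as $\varepsilon\to0$. As $u$ is bounded, Girsanov's theorem and uniqueness in law give
\[
\E_{x+\varepsilon h}G=\E\Big[g(X^\varepsilon_{t_1},\dots,X^\varepsilon_{t_k})\exp\Big(-\frac\varepsilon{\sqrt2}\int_0^Tu_t\cdot dB_t-\frac{\varepsilon^2}4\int_0^T|u_t|^2\dd t\Big)\Big].
\]
By dominated convergence, we may differentiate at $\varepsilon=0$:
\[
h\cdot\nabla_x\E_xG=\E_x\sum_{l=1}^k\nabla_{X_{t_l}}g\cdot\eta_{t_l}-\frac1{\sqrt2}\,\E_x\Big[G\int_0^Tu_t\cdot dB_t\Big].
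\]
The case $u=0$ shows that $x\mapsto\E_xG$ belongs to $C^1_b$. Under the hypothesis of \eqref{eq:ibp}, the first term on the right vanishes.

\section{Log-Sobolev inequality with arbitrary external fields}\label{app:lsi}

The log-Sobolev inequality of \cite{BD} is stated without external field. We need it for all fields, and derive it from the same correlation inequality by the localization argument of \cite{CE}.

\begin{lemma}\label{lem:phi4}
Suppose that $\chi:=\chi(\beta)<\infty$. For all $\Lambda$ and $b$, the Gibbs measure $\pi$ of \eqref{eq:phi4} satisfies $\mathrm{LSI}(\frac12e^{(K+1)\chi})$.
\end{lemma}

\begin{proof}
For $t\ge0$ and $y\in\R^\Lambda$, let $\pi^{t,y}\propto e^{y\cdot x-t|x|^2/2}\pi$. This is a ferromagnetic $\varphi^4$ measure with external field $b+y$. The inequality of Ding, Song and Sun \cite{DSS}, in the form stated in \cite[Section 2]{BD}, says that the covariance of $x_i$ and $x_j$ under such a measure is nonnegative and at most its value at zero field. By Griffiths' second inequality, the zero-field value is nonincreasing in $t$. Thus
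\[
0\le\Cov_{\pi^{t,y}}(x_i,x_j)\le\langle x_ix_j\rangle_\Lambda,
\]
and every $\pi^{t,y}$ has covariance matrix at most $\chi\,\mathrm{Id}$. As $y$ is arbitrary, this bounds the Hessian of the logarithmic Laplace transform of $\pi^{t,y}$ everywhere. The Donsker--Varadhan inequality then gives, for $f\in C^1_+$,
\begin{equation}\label{eq:stab}
|\Cov_{\pi^{t,y}}(f,x)|^2\le2\chi\,\pi^{t,y}(f)\,\Ent_{\pi^{t,y}}f.
\end{equation}
Let $Z\sim\pi$ be independent of a standard Brownian motion $\tilde B$, and put $Y_t=tZ+\tilde B_t$. The law of $Z$ given $(Y_s)_{s\le t}$ is $\varrho_t=\pi^{t,Y_t}$. By the filtering equation, $\varrho_t(f)$ is a continuous martingale with quadratic variation $\int_0^t|\Cov_{\varrho_s}(f,x)|^2\dd s$. It\^o's formula and \eqref{eq:stab} yield
\[
\frac d{dt}\E\Ent_{\varrho_t}f=-\frac12\,\E\,\frac{|\Cov_{\varrho_t}(f,x)|^2}{\varrho_t(f)}\ge-\chi\,\E\Ent_{\varrho_t}f.
\]
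At $t=K+1$ the measure $\varrho_t$ is $1$-strongly log-concave, so it satisfies $\mathrm{LSI}(\frac12)$ by the Bakry--\'Emery theorem. Since $\E\varrho_t=\pi$, we conclude that $\Ent_\pi f\le\frac12e^{(K+1)\chi}\,\pi(|\nabla f|^2/f)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABF} M.~Aizenman, D.~J. Barsky and R.~Fern\'andez. The phase transition in a general class of Ising-type models is sharp. \emph{J. Stat. Phys.} 47, 1987.

\bibitem{AC} J.~M. Altschuler and S.~Chewi. Shifted composition I: Harnack and reverse transport inequalities. \emph{IEEE Trans. Inform. Theory} 71, 2025.

\bibitem{ATW06} M.~Arnaudon, A.~Thalmaier and F.-Y. Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. \emph{Bull. Sci. Math.} 130, 2006.

\bibitem{ATW09} M.~Arnaudon, A.~Thalmaier and F.-Y. Wang. Gradient estimates and Harnack inequalities on non-compact Riemannian manifolds. \emph{Stochastic Process. Appl.} 119, 2009.

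\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BGL15} D.~Bakry, I.~Gentil and M.~Ledoux. On Harnack inequalities and optimal transportation. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 14, 2015.

\bibitem{BL} D.~Bakry and M.~Ledoux. L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Invent. Math.} 123, 1996.

\bibitem{BD} R.~Bauerschmidt and B.~Dagallier. Log-Sobolev inequality for the $\varphi^4_2$ and $\varphi^4_3$ measures. \emph{Comm. Pure Appl. Math.} 77, 2024. arXiv:2202.02295.

\bibitem{Bismut} J.-M. Bismut. \emph{Large Deviations and the Malliavin Calculus}. Birkh\"auser, 1984.

\bibitem{BobGL} S.~G. Bobkov, I.~Gentil and M.~Ledoux. Hypercontractivity of Hamilton--Jacobi equations. \emph{J. Math. Pures Appl.} 80, 2001.

\bibitem{CE} Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. In \emph{Proceedings of FOCS}, 2022.

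\bibitem{Deuschel} J.-D. Deuschel. Infinite-dimensional diffusion processes as Gibbs measures on $C[0,1]^{\mathbb Z^d}$. \emph{Probab. Theory Related Fields} 76, 1987.

\bibitem{DSS} J.~Ding, J.~Song and R.~Sun. A new correlation inequality for Ising models with external fields. \emph{Probab. Theory Related Fields} 186, 2023.

\bibitem{DGW} H.~Djellout, A.~Guillin and L.~Wu. Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \emph{Ann. Probab.} 32, 2004.

\bibitem{Eberle} A.~Eberle. Reflection couplings and contraction rates for diffusions. \emph{Probab. Theory Related Fields} 166, 2016.

\bibitem{Fritz} J.~Fritz. Stationary measures of stochastic gradient systems, infinite lattice models. \emph{Z. Wahrsch. Verw. Gebiete} 59, 1982.

\bibitem{HN} A.~Habring and L.~Nagler. Reverse transportation and Harnack inequalities for underdamped Langevin in the non-convex setting. arXiv:2611.02020, 2026.

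\bibitem{HS} R.~Holley and D.~Stroock. Logarithmic Sobolev inequalities and stochastic Ising models. \emph{J. Stat. Phys.} 46, 1987.

\bibitem{Kuwada} K.~Kuwada. Duality on gradient estimates and Wasserstein controls. \emph{J. Funct. Anal.} 258, 2010.

\bibitem{LS} R.~S. Liptser and A.~N. Shiryaev. \emph{Statistics of Random Processes I}. Second edition, Springer, 2001.

\bibitem{LW} J.~Lu and Y.~Wang. Long-time reverse transportation inequalities for non-globally-dissipative Langevin dynamics. arXiv:2512.18598, 2025.

\bibitem{M23} P.~Monmarch\'e. Wasserstein contraction and Poincar\'e inequalities for elliptic diffusions at high temperature. arXiv:2201.07523, 2022.

\bibitem{M26} P.~Monmarch\'e. Long-time $L^p$ Wasserstein contraction for diffusion processes without global dissipativity. arXiv:2603.00773, 2026.

\bibitem{MRW} P.~Monmarch\'e, Z.~Ren and S.~Wang. Time-uniform log-Sobolev inequalities and applications to propagation of chaos. arXiv:2401.07966, 2024.

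\bibitem{OV} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173, 2000.

\bibitem{vRS} M.-K. von Renesse and K.-T. Sturm. Transport inequalities, gradient estimates, entropy and Ricci curvature. \emph{Comm. Pure Appl. Math.} 58, 2005.

\bibitem{SZ} D.~W. Stroock and B.~Zegarli\'nski. The equivalence of the logarithmic Sobolev inequality and the Dobrushin--Shlosman mixing condition. \emph{Comm. Math. Phys.} 144, 1992.

\bibitem{Wang97} F.-Y. Wang. Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. \emph{Probab. Theory Related Fields} 109, 1997.

\bibitem{Wang20} F.-Y. Wang. Exponential contraction in Wasserstein distances for diffusion semigroups with negative curvature. \emph{Potential Anal.} 53, 2020.

\bibitem{Yoshida} N.~Yoshida. The equivalence of the log-Sobolev inequality and a mixing condition for unbounded spin systems on the lattice. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 37, 2001.

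\bibitem{Zeg} B.~Zegarli\'nski. The strong decay to equilibrium for the stochastic dynamics of unbounded spin systems on a lattice. \emph{Comm. Math. Phys.} 175, 1996.

\end{thebibliography}

\end{document}
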